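# Antichains Suffice for MSO on Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every formula of monadic second-order logic (MSO) over the infinite binary tree is effectively equivalent to one whose set quantifiers range over antichains only. The same holds over all trees, of any branching degree, in which no node has exactly one child. This extends the Potthoff–Thomas theorem from finite to infinite trees. The proof has two parts. First, on arbitrary trees, quantification over well-founded sets gives the full power of MSO. Second, in the absence of unary nodes, every well-founded set is definable from fourteen antichains by one fixed formula, whatever its ordinal rank. As consequences, definability in antichain logic is decidable over arbitrary trees, and all regular languages of infinite trees without unary symbols are star-free.

## 1. Introduction

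The strength of MSO comes from its set quantifiers, and a basic question about the logic is which sets these quantifiers need. On infinite words, McNaughton's theorem [McN66] implies that finite sets are enough. Rabin [Rab70] showed that on the infinite binary tree they are not. The standard way to express that a tree automaton accepts is to quantify over a run, which labels the whole tree.

Between finite and arbitrary sets lie the *well-founded* sets, those with no infinite chain. In the binary tree they are graded by a countable ordinal rank, and the sets of rank at most 1 are the antichains. Niwiński, Parys and Skrzypczak [NPS26] studied the ranks needed by well-founded witnesses of a given formula $\exists X.\,\varphi(\vec Y,X)$. They proved that the least bound is either below $\omega^2$ or equal to $\omega_1$.

We ask the corresponding question about the whole logic. If a formula may be rewritten, how complicated must its quantified sets be? One might expect a hierarchy, with some properties needing high ranks and others needing ill-founded sets. We show that rank 1 is always enough.

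Call a tree *proper* if no node has exactly one child. *Antichain logic* is MSO with set quantifiers restricted to antichains.

**Theorem 1.1.** *Every MSO formula can be effectively translated into a formula of antichain logic that is equivalent to it on all proper trees. In particular, the two logics have the same expressive power on the infinite binary tree.*

Properness is necessary: on words, antichains have at most one element, so antichain logic is first-order logic. Our intermediate result needs no such assumption.

**Theorem 1.2.** *Every MSO formula can be effectively translated into a formula that quantifies over well-founded sets only and is equivalent to it on all trees.*

A well-founded subset of an infinite word is a finite set. So the logical form of McNaughton's theorem holds for trees, once "finite" is read as "finite on every branch".

We draw two consequences.

- Over arbitrary trees, it is decidable whether an MSO sentence has an equivalent in antichain logic (Theorem 9.1). Modular counting along unary paths is the only obstacle.
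- Every regular language of finite and infinite trees without unary symbols is star-free (Theorem 10.1). Thus complement and concatenation can replace all fixed-point operators, whose alternation hierarchy is strict without complement [Niw86].

Theorem 1.2 is proved by a double induction on the priorities of a parity game and on the number of states that a strategy uses at one node. Theorem 1.1 then follows by encoding well-founded sets in antichains. The encoding is redundant enough to be checked on a pruned tree, and the pruned nodes record the information needed for the check.

### Related work

Thomas [Tho84] introduced antichain logic and showed that on finite trees it captures the star-free languages. Potthoff and Thomas [PT93] proved that it equals MSO on finite ranked trees without unary symbols. We know of no earlier extension to infinite trees.

In the finite case, inner nodes can be represented by leaves, so every set is encoded by antichains. This fails in the infinite binary tree. Finitely many well-founded sets always miss some whole subtree, and any set definable from them is regular there. Moreover, MSO cannot choose an element of an arbitrary antichain [GS83, CL07]. Our encoding therefore assigns no representative to individual nodes.

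Chain logic on infinite trees was studied in [Tho87]. The "noetherian" logic of Carreiro, Facchini, Venema and Zanasi [CFVZ20] quantifies over subsets of well-founded *subtrees*. On the binary tree these are the finite sets, so that logic is strictly weaker than the one in Theorem 1.2.

Benerecetti, Bozzelli, Mogavero and Peron [BBMP23] introduced *monadic tree logic*, which quantifies over subtrees. They proved it weaker than MSO on general trees and embedded fragments of the graded $\mu$-calculus in it. It is equivalent to antichain logic (Remark 2.1), so our results determine its expressive power exactly.

Several ideas in the proof of Theorem 1.2 are classical. Removing the highest priority follows Zielonka [Zie98]. The breakpoints of Section 7 come from Miyano and Hayashi [MH84] and Safra [Saf88]. Decreasing the width of a run is also the idea behind the ranks of Kupferman and Vardi [KV01]. Here these ideas are applied to a strategy that the formula never quantifies over.

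## 2. Basic notions

**Trees.** A *tree* is a partial order $(T,\preceq)$ with a least element, the root, in which the ancestors of each node form a finite chain. Nodes carry labels $t(v)$ from a finite alphabet $A$. We say that $w$ is *below* $v$ if $v\preceq w$. The set $\mathrm{ch}(v)$ of children of $v$ is unordered and may have any cardinality, including zero. Ranked trees, such as the binary tree, are covered by putting the position of each node among its siblings into its label.

A set of nodes is *well-founded* if it contains no infinite chain. Such sets are closed under subsets and finite unions, and they admit induction in which descendants come first. An *antichain* is a set of pairwise incomparable nodes.

**Logic.** Formulae use $\preceq$, the labels, node variables and set variables. We write $\mathrm{MSO}_{\mathrm{wf}}$ and $\mathrm{MSO}_{\mathrm{ac}}$ when bound set variables range over well-founded sets and antichains, respectively. Both are fragments of MSO. Free set variables are unrestricted, so a definable set may be substituted for a free set variable. Free variables can be absorbed into the labels, so it suffices to prove Theorems 1.1 and 1.2 for sentences.

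**Remark 2.1.** A set is closed under ancestors exactly when it consists of the nodes that are not below any element of some antichain. That antichain is the set of minimal nodes of the complement. So quantifiers over antichains and over ancestor-closed sets are interchangeable. A subtree in the sense of [BBMP23] is the part of an ancestor-closed set below one of its nodes. Hence monadic tree logic is equivalent to $\mathrm{MSO}_{\mathrm{ac}}$.

**Automata.** An *automaton* consists of a finite set of states $Q$, an initial state $q_I$, priorities $\Omega\colon Q\to\mathbb N$, and sentences $\delta(q,a)$ for $q\in Q$ and $a\in A$. Each $\delta(q,a)$ is a first-order sentence with equality, in which the states occur positively as unary predicates.

Given a tree, the set of *positions* is $V=T\times Q$. A position has the priority of its state. A set $S\subseteq\mathrm{ch}(v)\times Q$ is a *move* from $(v,q)$ if $\delta(q,t(v))$ holds in the universe $\mathrm{ch}(v)$ when each state $q'$ is interpreted as $\{w\mid(w,q')\in S\}$. By positivity, the moves from $(v,q)$ are closed upwards within $\mathrm{ch}(v)\times Q$. Put
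$$\mathrm{Pre}(X)=\{x\in V\mid\text{some move from $x$ is contained in $X$}\}.$$

In formulae, a set of positions is represented by $|Q|$ sets of nodes. We call it well-founded if all of them are. The operator $\mathrm{Pre}$ is first-order definable, because $(v,q)\in\mathrm{Pre}(X)$ exactly when $X\cap(\mathrm{ch}(v)\times Q)$ is a move from $(v,q)$.

**Games.** Let $D,G\subseteq V$ be disjoint. In the game $\mathcal G(D,G)$, at a position of $D$, player $\exists$ chooses a move and player $\forall$ chooses the next position from it. A player who cannot choose loses. At a position outside $D$ the play stops, and $\exists$ wins if and only if that position is in $G$. She wins an infinite play if the highest priority seen infinitely often is even.

We write $\mathrm{Win}(D,G)$ for the set of positions from which $\exists$ wins. It contains $G$. The automaton *accepts* the tree if $(\text{root},q_I)\in\mathrm{Win}(V,\emptyset)$.

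**Theorem 2.2** ([Wal02], see also [CFVZ20]). *Every MSO sentence is effectively equivalent, on all trees, to an automaton.*

A *plan* in $\mathcal G(D,G)$ is a set $R\subseteq D$ together with a move $\sigma(x)\subseteq R\cup G$ from each $x\in R$, such that all infinite $\sigma$-paths satisfy the parity condition. Here a $\sigma$-path is a sequence of positions of $R$ with $x_{n+1}\in\sigma(x_n)$. The *width* of the plan is the largest number of positions of $R$ at one node, so it is at most $|Q|$.

Parity games are positionally determined [EJ91, Mos91]. Hence $\mathrm{Win}(D,G)$ is the union of $G$ and all plans.

The *dual automaton* adds 1 to every priority. It replaces each $\delta(q,a)$ by its negation, with all state predicates also negated. Its moves from a position are exactly the sets that meet every original move. We write $\mathrm{Win}^\partial$ for its winning regions.

**Fact 2.3.** $\mathrm{Win}^\partial(D,V\setminus(D\cup G))=V\setminus\mathrm{Win}(D,G)$.

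*Proof.* A positional winning strategy of $\forall$ picks an element of each move from $x$. The picked elements form a dual move from $x$, and these dual moves win the dual game.

Conversely, suppose that $\exists$ wins both games from one position. Always choosing a common element of her two moves gives a play that she wins in both, which is impossible. ∎

## 3. Problem formulation

The main theorems reduce to two propositions.

**Proposition 3.1.** *Given an automaton and a finite set $P$ of priorities, one can compute an $\mathrm{MSO}_{\mathrm{wf}}$ definition of $\mathrm{Win}(D,G)$ that is correct in all trees, for all disjoint $D,G$ with $\Omega(D)\subseteq P$.*

**Proposition 3.2.** *There is an $\mathrm{MSO}_{\mathrm{ac}}$ formula $\theta(x,\vec B)$, where $\vec B$ is a tuple of fourteen set variables, with the following property. Every well-founded set in a proper tree equals $\{v\mid\theta(v,\vec B)\}$ for some antichains $\vec B$.*

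We also need two simple definitions in antichain logic.

**Lemma 3.3.** *Well-foundedness of a set is expressible in $\mathrm{MSO}_{\mathrm{ac}}$. On proper trees, so is the parity of the depth of a node.*

*Proof.* A set $X$ has an infinite chain if and only if, for some ancestor-closed $Y$, the set $X\cap Y$ is non-empty and has no maximal element. This is expressible by Remark 2.1.

For a node $v$, consider antichains $H$ whose set of parents $M$ satisfies two conditions: $v\notin M$, and membership in $M$ alternates along the path from the root to $v$. In a proper tree such an $H$ exists. Take one child off the path for each ancestor at odd distance from $v$. For every such $H$, the depth of $v$ is even if and only if the root is not in $M$. ∎

*Proof of Theorems 1.2 and 1.1.* Theorem 1.2 follows from Theorem 2.2 and Proposition 3.1, with $D=V$ and $G=\emptyset$.

For Theorem 1.1, take the resulting $\mathrm{MSO}_{\mathrm{wf}}$ sentence. Working from the inside out, replace each subformula $\exists X.\,\psi$ by
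$$\exists\vec B.\ \big(\text{$\theta(\cdot,\vec B)$ is well-founded}\big)\wedge\psi[\theta(\cdot,\vec B)/X].$$
By Lemma 3.3 the result is in $\mathrm{MSO}_{\mathrm{ac}}$. By Proposition 3.2 it is equivalent to the original on proper trees. ∎

Proposition 3.1 is proved in Sections 4–7, and Proposition 3.2 in Section 8.

## 4. The winning region

We prove Proposition 3.1 by induction on $|P|$, for all automata at once. If $P=\emptyset$, then $D=\emptyset$ and $\mathrm{Win}(D,G)=G$. Otherwise let $p=\max P$. Dualisation preserves $|P|$, so by Fact 2.3 we may assume that $p$ is odd.

All pairs $(D,G)$ below are disjoint and satisfy $\Omega(D)\subseteq P$. Let $D^-$ be the set of positions of $D$ with priority less than $p$. We define operators $\Phi_k$ and $\Psi_k$, starting from
$$\Phi_0(D,G)=G.$$
For $k\ge1$, let
$$\Psi_k(D,G)=\mathrm{Win}\big(D^-\setminus\Phi_{k-1}(D,G),\ \Phi_{k-1}(D,G)\big).$$
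Call $C\subseteq D$ a *$k$-checkpoint set* for $(D,G)$ if $C$ is well-founded and
$$C\subseteq\mathrm{Pre}\big(\Psi_k(D\setminus C,\ G\cup C)\big).\tag{4.1}$$
Finally, let
$$\Phi_k(D,G)=\bigcup_C\Psi_k(D\setminus C,\ G\cup C),$$
where $C$ ranges over the $k$-checkpoint sets for $(D,G)$.

By induction on $k$, these operators are effectively definable in $\mathrm{MSO}_{\mathrm{wf}}$. The game defining $\Psi_k$ uses only priorities from $P\setminus\{p\}$, so the outer induction hypothesis applies to it. The definition of $\Phi_k$ adds one quantification over a well-founded set of positions.

**Lemma 4.1 (Soundness).** *For all $k$, we have $G\subseteq\Phi_k(D,G)\subseteq\mathrm{Win}(D,G)$.*

**Lemma 4.2 (Completeness).** *If $(R,\sigma)$ is a plan of width at most $k$ in $\mathcal G(D,G)$, then $R\subseteq\Phi_k(D,G)$.*

Together they give $\mathrm{Win}(D,G)=\Phi_{|Q|}(D,G)$, which proves Proposition 3.1.

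## 5. Intuitions

Follow a plan down the tree, and mark the positions that can be reached through the bad priority $p$. When all $k$ available positions at a node are marked, declare a breakpoint and erase the marks. A branch with infinitely many breakpoints would carry a losing play. So the breakpoints form a well-founded set, which the formula may guess.

Between breakpoints, the marked positions form a plan of smaller width, and the unmarked positions avoid $p$. Each part is covered by an induction hypothesis. The formula does not need to identify the parts. It only needs a definable set of winning positions that contains them.

For Proposition 3.2, we colour the tree so that the colour changes exactly at the nodes of a given well-founded set $F$. We store the colours only on the antichain below which nothing changes any more. The colour increments are chosen so that each colour is determined by the colours of the next changes below it.

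Recovering the colours is then a transfinite recursion. Writing down all its intermediate results would require $F$ itself. However, the colour of a node of $F$ can be checked in just one of its children. A second child can then be discarded and used to record the result. Nothing is checked below discarded children, so they form an antichain.

## 6. Soundness

We prove Lemma 4.1 by induction on $k$, for all pairs $(D,G)$. The case $k=0$ is immediate.

Let $k\ge1$. First,
$$G\subseteq\Phi_{k-1}(D,G)\subseteq\Psi_k(D,G)\subseteq\mathrm{Win}(D,G).\tag{6.1}$$
For the last inclusion, $\exists$ follows a winning strategy in the game defining $\Psi_k$. If the play reaches $\Phi_{k-1}(D,G)$, she switches to a winning strategy in $\mathcal G(D,G)$, which exists by induction.

The empty set is a checkpoint set, so (6.1) gives $G\subseteq\Phi_k(D,G)$.

Now let $C$ be any $k$-checkpoint set, and put $W=\mathrm{Win}(D\setminus C,G\cup C)$. By (6.1) and (4.1),
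$$\Psi_k(D\setminus C,G\cup C)\subseteq W\qquad\text{and}\qquad C\subseteq\mathrm{Pre}(W).$$
It remains to show that $\exists$ wins $\mathcal G(D,G)$ from $W$.

She follows a winning strategy for $\mathcal G(D\setminus C,G\cup C)$. Whenever the play reaches $C$, she chooses a move contained in $W$ and starts again. The nodes visited by a play form a chain, so $C$ is visited finitely often. After the last restart she follows a single winning strategy and never reaches $C$. Hence she wins. ∎

## 7. Completeness

We prove Lemma 4.2 by induction on $k$, again for all pairs $(D,G)$. A plan of width 0 is empty.

Let $k\ge1$, let $(R,\sigma)$ have width at most $k$, and fix $x_0\in R$. After restricting the plan, we may assume that every position of $R$ is the end of a $\sigma$-path from $x_0$. Let $R_v$ be the set of positions of $R$ at the node $v$.

We define $U_v,S_v,C_v\subseteq R_v$ by induction on the depth of $v$. A position $x\in R_v$ belongs to $U_v$ if

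- its priority is $p$, or
- $x\in\sigma(y)$ for some $y\in S_u$, where $u$ is the parent of $v$.

If $|U_v|=k$, call $v$ a *breakpoint* and put $C_v=U_v$ and $S_v=\emptyset$. Otherwise put $C_v=\emptyset$ and $S_v=U_v$. At a breakpoint we have $U_v=R_v$. Let $C=\bigcup_vC_v$ and $S=\bigcup_vS_v$.

**Claim 7.1.** *The set $C$ is well-founded.*

*Proof.* Suppose that some branch has infinitely many breakpoints, and list all of them as $v_1\prec v_2\prec\cdots$. Call a finite $\sigma$-path from $x_0$ along this branch *bad* if the following holds for each $n\ge2$: if the path reaches $v_n$, then it visits priority $p$ at some node $w$ with $v_{n-1}\prec w\preceq v_n$.

We show by induction on $n$ that every $x\in R_{v_n}$ is the end of a bad path. For $n=1$, any $\sigma$-path from $x_0$ to $x$ will do.

Let $n\ge2$. Then $x\in U_{v_n}$ and $S_{v_{n-1}}=\emptyset$. Tracing the definition of $U$ backwards gives a $\sigma$-path to $x$ from a position $y$ of priority $p$, at a node $w$ with $v_{n-1}\prec w\preceq v_n$. A $\sigma$-path from $x_0$ to $y$ passes through $R_{v_{n-1}}$. Replace its part up to that point by a bad path, and continue through $y$ to $x$. The result is bad.

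Bad paths are closed under non-empty prefixes, and each has at most $|Q|$ one-step extensions along the branch. By König's lemma, some infinite $\sigma$-path visits $p$ infinitely often. This contradicts the definition of a plan, because $p=\max P$ is odd. ∎

For $y\in S$, the construction gives $\sigma(y)\subseteq S\cup C\cup G$. So $S$, with the restriction of $\sigma$, is a plan of width at most $k-1$ in $\mathcal G(D\setminus C,G\cup C)$. Put
$$X=\Phi_{k-1}(D\setminus C,G\cup C).$$
By the induction hypothesis and Lemma 4.1, we have $S\cup C\cup G\subseteq X$. In particular, $X$ contains every position of $R$ of priority $p$.

It follows that $R\setminus X$, with the restriction of $\sigma$, is a plan in $\mathcal G((D\setminus C)^-\setminus X,\ X)$. Therefore
$$R\cup G\subseteq\Psi_k(D\setminus C,G\cup C).\tag{7.1}$$
Every $x\in C$ has the move $\sigma(x)\subseteq R\cup G$, so (7.1) implies (4.1). By Claim 7.1, $C$ is a $k$-checkpoint set. Using (7.1) once more, we obtain $x_0\in\Phi_k(D,G)$. ∎

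This completes the proof of Theorem 1.2.

## 8. Encoding well-founded sets

We now prove Proposition 3.2. Fix a proper tree and $\varepsilon\in\{0,1\}$. An *$\varepsilon$-node* is a node whose depth is congruent to $\varepsilon$ modulo 2. We encode a well-founded set $F$ of $\varepsilon$-nodes by seven antichains. Doing this for both values of $\varepsilon$ proves the proposition.

### The colouring

Let $K$ be the set of nodes with no element of $F$ strictly below them. It is closed under descendants and contains all leaves.

A *gate* of a node $z$ is a minimal element of $\{u\in F\mid z\prec u\}$. The *zone* of $z$ consists of the nodes $w\succeq z$ for which no $u\in F$ satisfies $z\prec u\preceq w$.

For each $z\notin K$, choose a *preferred child* on a shortest path from $z$ to a gate of $z$. Following preferred children from $z$ reaches a gate $g(z)$, since the distance to the nearest gate decreases at each step.

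For $u\in F$, count the steps to non-preferred children on the path from the root to $u$. Put $d(u)=1$ if this number is even, and $d(u)=3$ otherwise. The *colour* of a node $v$ is
$$c(v)=\sum_{u\in F,\ u\preceq v}d(u)\ \in\ \mathbb Z_7.$$
A node belongs to $F$ exactly when its colour differs from that of its parent. For the root, we compare with 0. The zone of $z$ has constant colour $c(z)$, and each gate of $z$ has colour $c(z)+1$ or $c(z)+3$.

**Lemma 8.1.** *If the zone of $z$ is disjoint from $K$, then $z$ has gates of both colours $c(z)+1$ and $c(z)+3$.*

*Proof.* The node $z$ is not in $K$, so it is not a leaf. By properness, it has a non-preferred child $z'$. If $z'\in F$, put $u=z'$. Otherwise $z'$ is in the zone of $z$, so $z'\notin K$, and we put $u=g(z')$.

In both cases $u$ is a gate of $z$. The path from $z$ to $u$ has exactly one non-preferred step, and the path to $g(z)$ has none. Hence $d(u)\ne d(g(z))$. ∎

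### Rigidity

Put $N_i=\{i,i+1,i+3\}\subseteq\mathbb Z_7$. These sets are the lines of the Fano plane. We use only the following equivalences:
$$j+1\in N_i\iff j-i\in\{0,2,6\},\qquad j+3\in N_i\iff j-i\in\{0,4,5\}.\tag{8.1}$$

Consider a set of nodes $S\supseteq K$ with proposed colours $\ell\colon S\to\mathbb Z_7$. For $w\notin S$, define:

- $E(w)$, the set of minimal elements of $\{s\in S\mid w\prec s\}$;
- $Z(w)$, the set of nodes $z\succeq w$ such that the path from $w$ to $z$, including its ends, avoids $S$.

If $z\in Z(w)$, then $E(z)\subseteq E(w)$, and all children of $z$ lie in $Z(w)\cup E(w)$.

We say that $(S,\ell)$ *supports* the colour $i$ at $w$ in either of two cases:

1. $w\in S$ and $\ell(w)=i$;
2. $w\notin S$ and, for every $z\in Z(w)$, the set $\ell(E(z))$ is a subset of $N_i$ that contains $i$ or contains both $i+1$ and $i+3$.

**Lemma 8.2.** *Suppose that $(S,\ell)$ supports $i$ at $w\notin S$, and that $\ell$ agrees with $c$ on $E(w)$. Then $c(w)=i$.*

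*Proof.* Call a node of $Z(w)$ *wrong* if its colour is not $i$, and suppose that wrong nodes exist. Choose a wrong node $z$ with no wrong node at or below any of its gates. Such a node exists, since otherwise we could build an infinite chain in $F$. By this choice and the assumption on $E(w)$,
$$\text{every gate of $z$ that lies in $Z(w)\cup E(w)$ has its colour in $N_i$.}\tag{8.2}$$
Let $j=c(z)$, so that $j\ne i$.

*Case $j\notin N_i$.* No node of $E(w)$ has colour $j$, so the zone of $z$ is contained in $Z(w)$. Thus this zone is disjoint from $K$, and all gates of $z$ lie in $Z(w)\cup E(w)$. By Lemma 8.1 and (8.2), both $j+1$ and $j+3$ belong to $N_i$. By (8.1), this forces $j=i$, a contradiction.

*Case $j\in\{i+1,i+3\}$.* By the definition of support, $E(z)$ contains a node whose colour is not $j$. The path from $z$ to that node contains a gate of $z$, which lies in $Z(w)\cup E(w)$. By (8.2), one of $j+1$ and $j+3$ belongs to $N_i$. This contradicts (8.1), since $j-i\in\{1,3\}$. ∎

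### Certificates

A *certificate* is a pair $(M,\ell)$ such that:

- $M$ is a well-founded set of $\varepsilon$-nodes, disjoint from $K$;
- $\ell\colon M\cup K\to\mathbb Z_7$ agrees with $c$ on $K$;
- each $m\in M$ has a child at which $(M\cup K,\ell)$ supports $\ell(m)$.

A certificate supports whatever $(M\cup K,\ell)$ supports. It is *light* if $M$ is the set of parents of an antichain. We do not require $M\subseteq F$.

**Lemma 8.3.** *If a certificate supports $i$ at $v$, then $c(v)=i$.*

*Proof.* We show that $\ell(m)=c(m)$ for all $m\in M$, by well-founded induction. Take a child $w$ of $m$ at which $\ell(m)$ is supported. It is not an $\varepsilon$-node, so $w\notin M\cup F$ and $c(w)=c(m)$.

If $w\in K$, then $c(w)=\ell(w)=\ell(m)$. Otherwise $\ell$ agrees with $c$ on $E(w)$ by induction, and Lemma 8.2 gives $c(w)=\ell(m)$.

Thus $\ell=c$ on $M\cup K$. The claim for $v$ is now immediate if $v\in M\cup K$, and follows from Lemma 8.2 otherwise. ∎

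**Lemma 8.4.** *For every node $v$, some light certificate supports $c(v)$ at $v$.*

*Proof.* For each $m\in F\setminus K$, choose two distinct children $m^+$ and $m^-$. Put
$$M=\{m\in F\setminus K\mid v\preceq m,\text{ and }u^+\preceq m\text{ for all $u\in F$ with }v\preceq u\prec m\}.$$
Let $S=M\cup K$, and let $\ell$ be the restriction of $c$ to $S$.

The set $M\subseteq F$ is well-founded. The set $\{m^-\mid m\in M\}$ is an antichain. Indeed, suppose $m^-\prec n^-$ with $m,n\in M$. Then $m^-\preceq n$, whereas $n\in M$ requires $m^+\preceq n$.

It remains to show that $(S,\ell)$ supports $c(w)$ at $w$ whenever $w=v$, or $w=m^+$ with $m\in M$. This suffices because $c(m^+)=c(m)$. There is nothing to prove if $w\in S$, so assume $w\notin S$.

Then $w\notin F$. For $w=m^+$ this follows from parity. For $w=v$ it holds because $v\in F\setminus K$ would imply $v\in M$. By the definition of $M$, every gate of $w$ therefore lies in $S$. Consequently $Z(w)$ is contained in the zone of $w$. Writing $i=c(w)$, we get $\ell(E(w))\subseteq N_i$.

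Take $z\in Z(w)$. If the zone of $z$ contains a node of $K$, then the first node of $S$ on the path to it belongs to $E(z)$ and has colour $i$.

Otherwise, Lemma 8.1 gives gates of $z$ with colours $i+1$ and $i+3$. They are gates of $w$, so they lie in $S$. A node strictly between $z$ and a gate of $z$ is neither in $F$ nor in $K$. Hence both gates belong to $E(z)$. ∎

*Proof of Proposition 3.2.* Let $B_i$ be the set of minimal elements of $K$ that have colour $i$. These are seven antichains. The colour is constant below each node of $K$. So $K$, and the restriction of $c$ to $K$, are first-order definable from $B_0,\dots,B_6$.

A light certificate is described by seven antichains $H_0,\dots,H_6$, where the parents of $H_i$ are the nodes $m\in M$ with $\ell(m)=i$. Consider the statement that given antichains $\vec H$ describe a certificate supporting $i$ at $v$. It is first-order in $\vec B,\vec H,v$, apart from the well-foundedness and parity requirements on $M$. These are expressible by Lemma 3.3.

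Quantifying $\vec H$ existentially gives an $\mathrm{MSO}_{\mathrm{ac}}$ formula. By Lemmata 8.3 and 8.4, it holds exactly when $c(v)=i$. From $c$ we define $F$ by comparing each node with its parent. The formula depends only on $\varepsilon$, and $\theta$ is the disjunction of the two versions, with separate parameters. ∎

This completes the proof of Theorem 1.1.

## 9. Definability on arbitrary trees

Join each node that has exactly one child to that child. The resulting connected components are the *segments* of the tree. Each segment is a chain and spells a word in $A^+\cup A^\omega$. Contracting each segment to a point gives a proper tree, in which the infinite segments become leaves. Between nodes of different segments, the order is determined by the contracted tree.

Let $L$ be a class of trees, and let $u,v$ be words that are both finite or both infinite. Write $u\sim_Lv$ if membership in $L$ is unchanged whenever, in any tree, any set of segments spelling $u$ is replaced by segments spelling $v$. This is an equivalence relation.

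**Theorem 9.1.** *An MSO-definable class $L$ of trees is definable in antichain logic if and only if every class of $\sim_L$ is a first-order definable word language. This condition is decidable.*

We use three classical facts.

**(a)** Given an MSO sentence $\varphi$, one can compute a partition of $A^+\cup A^\omega$ into non-empty regular languages $P_1,\dots,P_n$, each contained in $A^+$ or in $A^\omega$, and an MSO sentence $\varphi^*$, such that
$$t\models\varphi\iff t^*\models\varphi^*.$$
Here $t^*$ is the contraction of $t$, with a segment labelled $i$ if its word is in $P_i$. This is Shelah's composition theorem for generalised sums [She75], applied to $t$ as the sum of its segments.

**(b)** Satisfiability of MSO over all trees is decidable. By the Löwenheim–Skolem theorem, the moves of a plan remain valid when each set of children is restricted to a suitable countable subset. So a satisfiable sentence has a countable model, and Rabin's theorem [Rab69] applies.

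**(c)** First-order definability of regular languages of finite words, and of $\omega$-words, is decidable. This is due to Schützenberger, McNaughton and Papert, Thomas, and Perrin; see [DG08].

*Proof of Theorem 9.1.* Let $\varphi$ define $L$, and apply (a). Each $P_i$ lies within one class of $\sim_L$.

*Decidability.* Suppose $P_i$ and $P_j$ both consist of finite words, or both of infinite words. They lie in the same class exactly when relabelling any set of $i$-labelled nodes by $j$ preserves the truth value of $\varphi^*$. Here we range over proper trees in which the labels of infinite words occur only at leaves. This is the validity of an MSO sentence, so it is decidable by (b). We can therefore compute the classes of $\sim_L$ and test them by (c).

*Necessity.* Suppose that $L$ is defined by an antichain sentence of quantifier depth $k$. Let $u,v$ be both finite or both infinite, and let them satisfy the same first-order sentences of depth $k$. Let $t'$ arise from $t$ by replacing some segments spelling $u$ by $v$.

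In the $k$-round Ehrenfeucht–Fraïssé game on $t$ and $t'$, Duplicator plays separately on corresponding segments. An antichain meets each segment in at most one node, so first-order strategies suffice. Her answer is an antichain, because the segments involved are pairwise incomparable. She wins, so $u\sim_Lv$.

Finiteness of a word is first-order definable. Hence each class of $\sim_L$ is a finite union of first-order definable languages.

*Sufficiency.* Choose one $P_j$ within each class of $\sim_L$, and let $r(i)$ be the index chosen for the class containing $P_i$. Relabelling all $i$-labelled nodes by $r(i)$, successively for $i=1,\dots,n$, preserves the truth value of $\varphi^*$. So $t\in L$ if and only if the relabelled contraction $r(t^*)$ satisfies $\varphi^*$.

This tree is proper, so by Theorem 1.1 we may take $\varphi^*$ in $\mathrm{MSO}_{\mathrm{ac}}$. Represent each segment by its first node. The set of these nodes and the segment of each are first-order definable in $t$. By assumption, so are the labels of $r(t^*)$. Antichains of $r(t^*)$ are exactly the antichains of first nodes. Thus $\varphi^*$ translates into an antichain sentence defining $L$. ∎

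**Example 9.2.** Let $L$ say that some branch passes through infinitely many segments of even length. Replacing a single finite segment never affects membership. However, $\sim_L$ separates words of even length from words of odd length, so $L$ is not definable in antichain logic. This is why $\sim_L$ must allow infinitely many simultaneous replacements.

By Remark 2.1, Theorem 9.1 also decides definability in monadic tree logic.

## 10. Star-free expressions

Fix a finite ranked alphabet $\Sigma$ without unary symbols. For a finite set $C$ of additional constants, let $\mathrm{Tr}_C$ be the set of finite and infinite trees over $\Sigma\cup C$. The *concatenation* $L\cdot_cL'$ consists of the trees obtained from a tree in $L$ by replacing each $c$-leaf, independently, by a tree in $L'$.

The *star-free* languages form the least family that contains all finite sets of finite trees and is closed under union, concatenation, and complement within any $\mathrm{Tr}_C$. These operations preserve MSO definability. We prove the converse by adapting Thomas's argument for finite trees [Tho84].

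**Theorem 10.1.** *Every MSO-definable subset of $\mathrm{Tr}_\emptyset$ is star-free.*

*Proof.* If $L_1,\dots,L_r$ are star-free and $b$ has arity $r$, then $b(L_1,\dots,L_r)$ is star-free. If $L\subseteq\mathrm{Tr}_C$ is star-free, then so is the set of trees having a subtree in $L$. It equals $(\mathrm{Tr}_{C\cup\{e\}}\setminus\mathrm{Tr}_C)\cdot_eL$ for a fresh constant $e$.

Consequently, "at least one leaf has a constant from a given set" is star-free. So is "at least two leaves do", which says that two children of some node each have such a leaf below them.

Label each node by its symbol, its position among its siblings (0 for the root), and the set of constants occurring below it. By the preceding observations, the trees in which a given label occurs form a star-free language.

For $\vec n=(n_1,\dots,n_k)$, consider the following Ehrenfeucht–Fraïssé game with $k+1$ rounds. In round $i\le k$, the players pick either nodes or antichains coloured with $n_i$ colours. In the last round they pick nodes. Duplicator wins if the correspondence between picked nodes preserves order, labels and colours.

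The resulting equivalence $\equiv_{\vec n}$ has finite index. Each antichain sentence defines a union of its classes, for a suitable $\vec n$. By Theorem 1.1, it suffices to show that all classes are star-free. We use induction on $k$, for all $C$ at once.

For $k=0$, a class is determined by the set of labels that occur, so it is star-free.

A class of $\equiv_{(n_0,\vec n)}$ is a Boolean combination of languages
$$L_\tau=\{t\mid (t,\mu)\in\tau\text{ for some first move }\mu\},$$
where $\tau$ is a class of $\equiv_{\vec n}$ on trees with one move already made. The move $\mu$ selects an antichain $Y$, which is a singleton for a node move. Define the *cut* of $(t,\mu)$ by replacing the subtree at each $y\in Y$ by a new constant. This constant records the colour of $y$, if any, and the $\equiv_{\vec n}$-class of the subtree.

**Claim 10.2.** *There is $\vec m$, of the same length as $\vec n$, such that for first moves of the same kind, $\equiv_{\vec m}$-equivalent cuts come from $\equiv_{\vec n}$-equivalent pairs.*

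*Proof of the claim.* During a play, the *state* of a new leaf is the class, for the remaining rounds, of the subtree it replaces, marked by the moves made so far. There are finitely many states. Let $m_i$ be $n_i$ plus the number of states.

Duplicator runs an auxiliary game on the cuts. She maintains this invariant across both cuts: two new leaves have the same state if they have the same constant and auxiliary colours, and were picked in the same rounds.

Suppose Spoiler plays a coloured antichain. She copies it to the retained nodes of his cut, and colours each new leaf whose subtree it meets by the new state of that leaf. This is a coloured antichain of the cut, and she takes her auxiliary answer to it.

A node round remains. So each new leaf $y'$ on her side has a counterpart $y$ on his side with the same constant, colours and picking history. Their old states agree. She can therefore colour the subtree at $y'$ so as to reach the new state of $y$, using the empty antichain if $y$ was untouched. Together with the auxiliary answer on retained nodes, these choices form an antichain.

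A node move among the retained nodes is answered by the auxiliary strategy. For a node move inside the subtree at $y$, she picks $y$ in the auxiliary game. She obtains a leaf $y'$ with the same state, and answers inside its subtree.

The invariant is preserved. At the end, relations within a replaced subtree are preserved because the states agree. Order relations between different parts, and the sibling positions of the nodes of $Y$, are preserved by the auxiliary game. Finally, the label of a retained node in the cut determines its original label and whether it has a node of $Y$ below it. So Duplicator wins. ∎

Let $J$ be the set of cuts of pairs in $\tau$. By the claim, $J$ is a union of $\equiv_{\vec m}$-classes, intersected in the case of a node move with "exactly one leaf has a new constant". By induction, $J$ is star-free, as are the classes $L_1,\dots,L_r$ recorded by the new constants $c_1,\dots,c_r$. The claim also gives
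$$L_\tau=(\cdots(J\cdot_{c_1}L_1)\cdots)\cdot_{c_r}L_r.$$
Hence $L_\tau$ is star-free. ∎

## 11. Conclusions

By [NPS26], a particular formula may need witnesses of arbitrarily high countable rank. No MSO-definable property of the binary tree needs them: after rewriting, every quantified set has rank at most 1. This rank is optimal, since rank 0 gives first-order logic. By Rabin's separation, the antichains cannot all be taken finite.

Our translation adds quantifier alternations, whose number depends on the states and priorities of the automaton. We do not know how many are necessary. We also do not know how far the antichains can be restricted. For instance, is it enough to use antichains whose ancestor closure has only countably many infinite branches?
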